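\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stoquastic ground states and quantum annealing]{Markov
  properties of stoquastic ground states and classical simulation of
  constant-gap quantum annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider quantum annealing on $\mathbb{Z}^d$ with a transverse
  field, an arbitrary finite-range cost function and a constant
  spectral gap. We bound the distance of the measured ground state
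  from a Markov random field in terms of the mixing times of its
  marginals in small boxes. If these times are polynomial in the size
  of the box, the output can be sampled classically in
  quasi-polynomial time. If they are stretched exponential, time
  $\exp(n^{o(1)})$ suffices for $n$ qubits. Neither a guiding state
  nor frustration-freeness is required. For ground states prepared by
  a circuit of bounded depth, we prove an exponential Markov property
  in every dimension without any assumption on gaps or mixing.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Evolving ground states}
Let $V$ be a set of $n$ points of $\mathbb{Z}^d$, each carrying a
qubit. We identify states with functions on $\{-1,1\}^V$. We write
$x^i$ for the configuration $x$ with spin $i$ reversed,
$(X_if)(x)=f(x^i)$, and $B(i,r)$ for the set of sites of $V$ at
$\ell^\infty$ distance at most $r$ from $i$. Consider the Hamiltonians
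\begin{equation}\label{eq:H}
  H_s=\sum_{i\in V}\big(-\Gamma_i(s)X_i+F_i(s)\big),\qquad s\in[0,1].
\end{equation}
Here $F_i(s)$ is multiplication by a real function of the spins in
$B(i,r_0)$, with $r_0\ge1$, and $\Gamma_i(s)\ge\Gamma_0>0$. The
coefficients are continuously differentiable and efficiently
computable in $s$. They and their derivatives are bounded by a constant
$J$. Nothing is assumed about the signs of the couplings in $F_i$.

The off-diagonal entries of $H_s$ are non-positive, i.e., $H_s$ is
\emph{stoquastic}. By the Perron--Frobenius theorem it has a unique
normalized positive ground state $\psi_s$. Measuring all spins produces
a sample from
\[
  \pi_s(x)=\psi_s(x)^2 .
\]
We call $(H_s)$ a \emph{constant-gap annealing path} if $F_i(0)=0$ for
all $i$ and every $H_s$ has spectral gap at least $\gamma>0$. Then
$\pi_0$ is uniform, and a quantum computer samples from $\pi_1$ in
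polynomial time by adiabatic evolution. Our aim is to do the same
classically.

Throughout, $b\in(0,1)$ is a fixed exponent. Constants $C,c>0$ depend
only on $d,r_0,\Gamma_0,J,b$ and, where a gap is assumed, on $\gamma$.
We omit the index $s$ when it is fixed.

\subsection{Glauber dynamics and its local approximation}
Write $h_i$ for the $i$-th summand in (\ref{eq:H}) minus its
expectation in $\psi$. From now on $H=\sum_ih_i$, so that $H\ge0$ and
$H\psi=0$. The normalized Feynman--Kac propagators
\begin{equation}\label{eq:P}
  P_tf=\psi^{-1}e^{-tH}(f\psi)
\end{equation}
form a Markov semigroup which is reversible w.r.t.\ $\pi$. Its
Dirichlet form is
\begin{equation}\label{eq:dir}
  \ip{f\psi}{Hf\psi}=\frac12\sum_i\Gamma_i\sum_x
  \psi(x)\psi(x^i)\big(f(x^i)-f(x)\big)^2 .
\end{equation}
A maximum principle (Lemma \ref{lem:ratio}) shows that
\begin{equation}\label{eq:ratio}
  C^{-1}\le\psi(x^i)/\psi(x)\le C\qquad\text{for all }x\text{ and }i .
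\end{equation}
Hence a gap of $H$ gives a Poincar\'e inequality for the Glauber
dynamics of $\pi$, and this dynamics can follow the measures $\pi_s$ as
$s$ increases.

The difficulty is to run it. An update at $i$ requires the probability
$p_i(x)$ that spin $i$ equals $1$ given all other spins, and $\psi$ is
unknown. What can be computed along a gapped path are the marginals
$\pi_\Lambda$ on small boxes $\Lambda$ \cite{Osb}. They provide the
probability $p_i^\Lambda(x)$ that spin $i$ equals $1$ given the spins
in $\Lambda\setminus\{i\}$. The question is therefore whether
$p_i^\Lambda$ is close to $p_i$, that is, whether $\pi$ is
approximately a Markov random field. Decay of correlations does not
imply this.

\subsection{Bounds for classical simulation}
Bravyi, DiVincenzo, Oliveira and Terhal \cite{BDOT} asked whether
stoquastic adiabatic evolution can be simulated efficiently by a
classical algorithm. The answer is positive for frustration-free paths
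\cite{BT}. Efficient algorithms are also known for ferromagnets
\cite{BG}, for chains at moderate inverse temperature \cite{CH}, and at
high temperature \cite{CS}; see also \cite{Mann}. Other results assume
a guiding state \cite{Bra} or an oracle for ratios of amplitudes
\cite{BCGL}. On the negative side, the usual Monte Carlo methods can
fail \cite{HF,JJL}, and there are oracle separations for sparse
Hamiltonians without geometric locality \cite{Has21,GHV,HLS}. Two
issues remain for frustrated lattice systems:
\begin{itemize}
\item Without stoquasticity, a constant gap is not expected to help.
  Outputs of circuits of bounded depth are connected to product states
  by gapped paths, and sampling from them is believed to be hard
  already in the plane \cite{TD,BV}. A proof must therefore use the
  signs in (\ref{eq:H}). The recent polynomial tensor network
  approximation of gapped planar ground states \cite{PEPS} is an
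  existence theorem and does not provide a sampler.
\item Little is known about the Markov property of $\pi$. Hastings
  \cite{Has16} proved that a non-negative state of a chain with zero
  correlation length has a coherent Gibbs form, and conjectured the
  same in higher dimensions. The closely related questions of
  measurement-induced entanglement and of neural representations are
  studied in \cite{LYZSH,YSBP}.
\end{itemize}

We prove the Markov property by a variational argument. Replacing the
reduced state in a box by the square root of its diagonal leaves the
potential energy unchanged and lowers the kinetic energy. The gain at
site $i$ measures how far $p_i$ is from $p_i^\Lambda$. Since $\psi$ is
a ground state, the gain inside a smaller box must be compensated near
its boundary. The main point is to bound this compensation by the gain
near the boundary, \emph{linearly} rather than by its square root. This
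is possible because the propagators (\ref{eq:P}) are contractions on
$L^\infty$. Iteration then yields decay.

We do not settle the constant-gap case of the question in \cite{BDOT}
unconditionally. Our algorithm is always correct, but our bounds on its
running time require that marginals in small boxes do not mix
exponentially slowly. For states prepared by bounded-depth circuits the
Markov property is obtained with no such condition.

Several ingredients are known. Convexity of the kinetic energy in the
density goes back at least to \cite{HO}, and the iteration is Widman's
hole-filling method \cite{Wid}. The decomposition of a gapped
Hamiltonian into terms annihilating the ground state is due to Hastings
\cite{Has06} and Kitaev \cite{Kit}, and quasi-adiabatic continuation is
from \cite{HW,BMNS}. Controlling an approximating process through
$L^p(\pi_s)$ bounds for propagators, relative to the evolving measures,
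is the approach of Eberle and Marinelli \cite{EM}; we need the case
$p=2$.

\subsection{Outline}
Section \ref{sec:mr} states the results and discusses their scope.
Section \ref{sec:cmp} compares a state with the square root of its
marginal. Theorem \ref{thm:main} is proved in Section \ref{sec:p1}, and
Theorems \ref{thm:sim} and \ref{thm:depth} in Section \ref{sec:p2}. The
appendix contains the proof of (\ref{eq:ratio}) and the quasi-locality
estimates that we quote.

\section{Main results}\label{sec:mr}
\subsection{An expression for the Markov defect}
For $\Lambda\subset V$ put $\chi_\Lambda=\sqrt{\pi_\Lambda}$, a unit
vector for the qubits in $\Lambda$. For $i\in\Lambda$ define
\begin{equation}\label{eq:delta}
  \delta_i(\Lambda):=\ip{\chi_\Lambda}{X_i\chi_\Lambda}-\ip{\psi}{X_i\psi}.
\end{equation}
This number depends only on the reduced state of $\psi$ in $\Lambda$.
Nevertheless it controls conditioning on the whole system.

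\begin{prop}\label{prop:delta}
  Let $\psi$ be the ground state of a Hamiltonian of the form
  (\ref{eq:H}). Then $0\le\delta_i(\Lambda)\le1$, the defect
  $\delta_i(\Lambda)$ is non-increasing in $\Lambda$, and
  \begin{equation}\label{eq:rates}
    \|p_i-p_i^\Lambda\|^2_{L^2(\pi)}
    +I_\pi\big(i:V\setminus\Lambda\,\big|\,\Lambda\setminus\{i\}\big)
    \le C\,\delta_i(\Lambda),
  \end{equation}
  where $I_\pi$ denotes conditional mutual information. Moreover, for
  all integers $R\ge1$,
  \begin{equation}\label{eq:avg}
    \frac1n\sum_{i\in V}\delta_i(B(i,R))\le\frac CR .
  \end{equation}
\end{prop}

No gap is needed here. The rate in (\ref{eq:avg}) is too slow for
sampling, which requires defects that are polynomially small in $n$.

\subsection{A quantitative bound on the defect}
Let $B\subset\Lambda\ne V$, where $B$ is a ball of radius $\ell$ and
$\Lambda$ is a ball of any radius. Let $(Y_t)$ be the continuous-time
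process on $\{-1,1\}^\Lambda$ in which every spin of $B$ is resampled
at rate one from its conditional law under $\pi_\Lambda$. Start it from
$Y_0\sim\pi_\Lambda$. We denote by $K(\ell)$ the least $t\ge1$ such
that
\begin{equation}\label{eq:K}
  \E\,\big\|\mathrm{Law}(Y_t\,|\,Y_0)
   -\pi_\Lambda\big(\,\cdot\,\big|\,Y_0|_{\Lambda\setminus B}\big)\big\|_{\rm TV}
   \le \exp(-\ell^b)
\end{equation}
for all such $B$, $\Lambda$ and all $s\in[0,1]$. Thus $K(\ell)$ is a
mixing time for \emph{typical} initial and boundary conditions. By
(\ref{eq:ratio}) one always has $K(\ell)\le\exp(C\ell^d)$.

\begin{thm}\label{thm:main}
  For any constant-gap annealing path, any $s\in[0,1]$ and $i\in V$,
  and all integers $\ell\ge r_0$ and $R\ge1$,
  \begin{equation}\label{eq:main}
    \delta_i(B(i,R))\le Cn\left(
    \exp\Big(-\frac{R}{C\ell^{d+2}K(3\ell)}\Big)+\ell\,e^{-\ell^b}\right).
  \end{equation}
\end{thm}

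The proof is given in Section \ref{sec:p1}.

\subsection{Simulation bounds from local mixing}
\begin{thm}\label{thm:sim}
  There is a classical randomized algorithm which, given a
  constant-gap annealing path and $\varepsilon\in(0,1/2)$, returns a
  configuration whose law is within $\varepsilon$ of $\pi_1$ in total
  variation. Put $L=\log(n/\varepsilon)$.
  \begin{itemize}
  \item[(i)] If $K(\ell)\le A\ell^k$ for all $\ell$, then the running
    time is $\exp(L^{O(1)})$.
  \item[(ii)] If $K(\ell)\le A\exp(\ell^a)$ for all $\ell$ and some
    $0<a<b$, then the running time is
    $\exp\exp(O(L^{a/b}))=\exp((n/\varepsilon)^{o(1)})$.
  \end{itemize}
  The implied constants may depend on $A$, $k$ and $a$. The algorithm
  does not need to know $K$.
\end{thm}

\begin{rmk}
  The exponent $b$ may be taken arbitrarily close to $1$. Hence a
  classical cost of $\exp(n^{c})$ at constant gap and fixed
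  $\varepsilon$ is possible only if $K(\ell)$ exceeds every bound
  $A\exp(\ell^a)$ with $a<b$. Only balls $\Lambda$ of polylogarithmic
  radius in case (i), and of radius $(n/\varepsilon)^{o(1)}$ in case
  (ii), enter the proof.
\end{rmk}

\subsection{Bounds for circuits of bounded depth}
A unitary $U$ has \emph{range} $\ell_0$ if conjugation by $U$ or $U^*$
enlarges the support of any operator by at most distance $\ell_0$.
Geometrically local circuits of bounded depth have bounded range.

\begin{thm}\label{thm:depth}
  Let $\psi$ be the ground state of a Hamiltonian of the form
  (\ref{eq:H}). Suppose that $\psi=U\Omega$, where $\Omega$ is a
  product vector and $U$ has range $\ell_0$. Then, with constants
  depending also on $\ell_0$ but not on $n$,
  \[
    \delta_i(B(i,R))\le Ce^{-cR}\qquad\text{for all }i\in V,\ R\ge1 .
  \]
\end{thm}

The gates may be complex, and neither a gap nor a path is assumed.

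\begin{rmk}
  Let $Q_i$ be multiplication by $\chi_\Lambda(x^i)/\chi_\Lambda(x)$
  minus $X_i$, with $\Lambda=B(i,R)$. This operator is stoquastic and
  supported in $\Lambda$. It is positive semidefinite, since it is a
  direct sum of $2\times2$ blocks with positive diagonal and zero
  determinant. By (\ref{eq:delta}),
  $\ip{\psi}{Q_i\psi}=\delta_i(\Lambda)$. Thus the states in Theorem
  \ref{thm:depth} satisfy the local constraints of a frustration-free
  stoquastic Hamiltonian up to exponentially small errors. Together
  with (\ref{eq:rates}), this is a mean-square form of the conjecture
  in \cite{Has16}, in all dimensions, for this class of states.
\end{rmk}

\subsection{Scope and examples}
\subsection*{Example 1. Bounded conditional covariances}
Suppose that the covariance matrix of the spins under $\pi_s$ has
bounded operator norm, uniformly in $s$ and under conditioning on the
values of any set of spins. The measures
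$\pi_\Lambda(\,\cdot\,|\,x_{\Lambda\setminus B})$ inherit this
property, because their conditional covariance matrices are principal
submatrices of those of $\pi_s$. By (\ref{eq:ratio}), their conditional
one-spin probabilities are bounded away from $0$ and $1$. They are
therefore spectrally independent in the sense of \cite{ALO}, and the
main theorem there bounds the relaxation time of their Glauber dynamics
by a power of $|B|$. So Theorem \ref{thm:sim}(i) applies. Note that no
access to the weights $\pi_s(x)$ is required.

\subsection*{Example 2. A parity constraint}
Condition (\ref{eq:K}) alone does not imply a Markov property. Take
$\pi(x)=2^{-n}(1+\frac12\prod_jx_j)$. It satisfies (\ref{eq:ratio}),
and all its proper marginals are uniform, so $K(\ell)$ grows
polynomially. Yet $|p_i-p_i^\Lambda|=1/4$ for every $\Lambda\ne V$
containing $i$. It is the variational principle for a local Hamiltonian
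that excludes such behaviour.

\subsection{Open problems}
1) We do not know whether the mixing conditions in Theorem
\ref{thm:sim} can be removed. The general bound
$K(\ell)\le\exp(C\ell^d)$ is too weak for (\ref{eq:main}) to be useful.

\smallskip
\noindent 2) The lower bound on the transverse field is used in
(\ref{eq:ratio}) and in relating the energy gain to single spin flips.
Stoquastic Hamiltonians with conservation laws, and graphs of
exponential growth, are not covered.

\section{Comparison with the square root of a marginal}\label{sec:cmp}
Fix $\Lambda$, and write $\chi=\chi_\Lambda$ and
$\delta_i=\delta_i(\Lambda)$. In this section $x$ is a configuration in
$\Lambda$ and $y$ one in $V\setminus\Lambda$. The functions
$\varphi_x(y)=\sqrt{\pi(y|x)}$ are non-negative unit vectors, and
$\psi(x,y)=\chi(x)\varphi_x(y)$. Hence
\begin{equation}\label{eq:BH}
  \delta_i=\sum_x\chi(x)\chi(x^i)\big(1-\ip{\varphi_x}{\varphi_{x^i}}\big)
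  =\frac12\sum_x\chi(x)\chi(x^i)\|\varphi_x-\varphi_{x^i}\|^2 .
\end{equation}

For $B\subset\Lambda$ split $x=(u,z)$ into its parts in $B$ and in
$\Lambda\setminus B$. Define unit vectors for the qubits in $B$ by
\[
  v(u)=\sqrt{\pi(u|z,y)},\qquad \bar v(u)=\sqrt{\pi(u|z)} .
\]
We regard them as random vectors, with $(z,y)$ distributed according to
$\pi$. For an operator $O$ supported in $B$,
\begin{equation}\label{eq:red}
  \ip{\psi}{O\psi}=\E\ip{v}{Ov},\qquad \ip{\chi}{O\chi}=\E\ip{\bar v}{O\bar v}.
\end{equation}
The \emph{block defect} is $\eta(B):=\E\|v-\bar v\|^2$.

\begin{lemma}\label{lem:block}
  For every $B\subset\Lambda$,
  \begin{equation}\label{eq:crude}
    \eta(B)\le C^{|B|}\sum_{j\in B}\delta_j .
  \end{equation}
  If $\Lambda\ne V$ is a ball and $B$ is a ball of radius $\ell$, then
  \begin{equation}\label{eq:fine}
    \eta(B)\le K(\ell)\sum_{j\in B}\delta_j+2e^{-\ell^b}.
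  \end{equation}
\end{lemma}
\begin{proof}
  Let $Y,Y'\sim\pi_\Lambda$ agree outside $B$ and be conditionally
  independent given their common restriction $z$. Since
  $\sum_u\pi(u|z)\varphi_{(u,z)}(y)=\sqrt{\pi(y|z)}\,\ip{\bar v}{v}$,
  we have
  \[
    \E\|\varphi_Y-\varphi_{Y'}\|^2=2\big(1-\E\ip{\bar v}{v}^2\big)
    \ge2\big(1-\E\ip{\bar v}{v}\big)=\eta(B).
  \]
  The bound (\ref{eq:ratio}) passes to $\chi$ by summation. Join $Y$ to
  $Y'$ by changing the spins of $B$ one at a time. Given $z$, all
  configurations in $B$ have probability at least $C^{-|B|}$, so
  (\ref{eq:crude}) follows from (\ref{eq:BH}).

  Let $\mathcal E$ be the Dirichlet form of the process $(Y_t)$,
  applied coordinatewise to the vector-valued function $\varphi$. As
  $pq/(p+q)\le\sqrt{pq}/2$, identity (\ref{eq:BH}) gives
  $\mathcal E(\varphi)\le\frac12\sum_{j\in B}\delta_j$. By the spectral
  theorem,
  \[
    \E\|\varphi_{Y_0}-\varphi_{Y_t}\|^2\le2t\,\mathcal E(\varphi)
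    \le t\sum_{j\in B}\delta_j .
  \]
  For $t=K(\ell)$, the laws of $(Y_0,Y_t)$ and $(Y,Y')$ differ by at
  most $e^{-\ell^b}$ in total variation. Since
  $\|\varphi_x-\varphi_{x'}\|^2\le2$, this proves (\ref{eq:fine}).
\end{proof}

For a general operator, (\ref{eq:red}) only shows that the two
expectations differ by $O(\sqrt{\eta(B)})$. The next lemma improves
this to a linear bound if the operator acts on $\psi$ like a bounded
function. That function may depend on all spins of $V$.

\begin{lemma}\label{lem:linear}
  Let $O$ be real symmetric and supported in $B\subset\Lambda$, with
  $\|O\|\le T$. Suppose that $\|O\psi-g\psi\|\le\tau$ for a real
  function $g$ with $|g|\le T$. Then
  \[
    \big|\ip{\chi}{O\chi}-\ip{\psi}{O\psi}\big|\le2T\eta(B)+2\tau .
  \]
\end{lemma}
\begin{proof}
  Put $m=\E[v|z]$. Since $\bar v^2=\E[v^2|z]$ pointwise, Jensen's
  inequality gives $0\le m\le\bar v$. Moreover,
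  $\eta(B)=\E\|v-m\|^2+\E\|\bar v-m\|^2$. Expanding both expressions in
  (\ref{eq:red}) around $m$, we find
  \[
    \big|\ip{\chi}{O\chi}-\ip{\psi}{O\psi}\big|
    \le T\eta(B)+2\big|\E\ip{\bar v-m}{Om}\big| .
  \]
  Now $Om=\E[gv|z]+\E[Ov-gv|z]$, and
  $\E\|Ov-gv\|^2=\|O\psi-g\psi\|^2\le\tau^2$. As $\|\bar v-m\|\le1$,
  the second summand contributes at most $\tau$ to
  $|\E\ip{\bar v-m}{Om}|$. The first is bounded pointwise by $Tm$,
  because $v\ge0$. Finally,
  \[
    \E\ip{\bar v-m}{m}\le\frac12\E\big(\|\bar v\|^2-\|m\|^2\big)
    =\frac12\E\|v-m\|^2\le\frac12\eta(B).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
  By (\ref{eq:BH}), $0\le\delta_i\le1$. The Cauchy--Schwarz inequality
  shows that $\sum_x\sqrt{\pi_\Lambda(x)\pi_\Lambda(x^i)}$ can only
  increase when a site other than $i$ is summed out. This is the
  monotonicity.

  For $B=\{i\}$ we have $|p_i-p_i^\Lambda|\le2\|v-\bar v\|$. By
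  (\ref{eq:ratio}), both probabilities lie in $[c,1-c]$, so the
  relative entropy of the corresponding Bernoulli laws is at most
  $C|p_i-p_i^\Lambda|^2$. Thus (\ref{eq:rates}) follows from
  (\ref{eq:crude}).

  To prove (\ref{eq:avg}), partition $V$ by a grid of cubes of side $R$
  with a uniformly random shift. Let $\Lambda_i$ be the part containing
  $i$, and let $\Xi$ be the tensor product of the vectors
  $\chi_\Lambda$ over all parts. The expectation of $F_i$ is the same
  in $\Xi$ and in $\psi$ unless $B(i,r_0)$ is cut, which has
  probability at most $C/R$. Averaging over the shift gives
  \[
    0\le\E\ip{\Xi}{H\Xi}\le-\Gamma_0\sum_i\E\,\delta_i(\Lambda_i)+Cn/R .
  \]
  It remains to note that $\Lambda_i\subset B(i,R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}
For $A\subset V$ write $H_A=\sum_{j\in A}h_j$. Let $\partial_\ell A$ be
the set of sites $j$ for which $B(j,2\ell)$ meets both $A$ and
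$V\setminus A$. Given a product vector $\Omega$, let $N_j$ be the
identity minus the projection onto the factor of $\Omega$ in
$B(j,2\ell)$.

We say that $H$ has an \emph{$(\ell,T,\tau)$-decomposition}, where
$T\ge1$, if $\psi=U\Omega$ for a unitary $U$ and a product vector
$\Omega$, and the following conditions hold.
\begin{itemize}
\item[(a)] There are Hermitian operators $k_j=N_jk_jN_j$, supported in
  $B(j,2\ell)$, with $\|k_j\|\le T$ and $\sum_jk_j\ge-n\tau$.
\item[(b)] Each $UN_jU^*$ is within $\tau$ in norm of an operator
  $0\le N_j'\le1$ supported in $B(j,3\ell)$.
\item[(c)] For every $A\subset V$ there are operators $O_j$,
  $j\in\partial_\ell A$, which satisfy the assumptions of Lemma
  \ref{lem:linear} with $B=B(j,3\ell)$, as well as
  $|\ip{\psi}{O_j\psi}|\le\tau$. For every real unit vector $\Xi$,
  \[
    \Big|\Big\langle\Xi,\Big(H_A-\sum_{j\in A}Uk_jU^*
      -\sum_{j\in\partial_\ell A}O_j\Big)\Xi\Big\rangle\Big|\le n\tau .
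  \]
\end{itemize}

\begin{prop}\label{prop:cacc}
  Suppose that $H$ has an $(\ell,T,\tau)$-decomposition with
  $\ell\ge r_0$. Let $A\subset\Lambda$, and suppose that
  $B(j,3\ell)\subset\Lambda$ for all $j\in A\cup\partial_\ell A$. Then
  \begin{equation}\label{eq:cacc}
    \sum_{j\in A}\delta_j(\Lambda)
    \le CT\sum_{j\in\partial_\ell A}\eta(B(j,3\ell))+CTn\tau .
  \end{equation}
\end{prop}
\begin{proof}
  Let $\Xi$ be the tensor product of $\chi_\Lambda$ with any real unit
  vector on $V\setminus\Lambda$. Functions of the spins in $\Lambda$
  have the same expectation in $\Xi$ as in $\psi$. Hence
  \begin{equation}\label{eq:gain}
    \ip{\Xi}{H_A\Xi}=-\sum_{j\in A}\Gamma_j\delta_j(\Lambda).
  \end{equation}
  We bound the left side from below using (c). Write
  $\eta_j=\eta(B(j,3\ell))$. By Lemma \ref{lem:linear},
  \begin{equation}\label{eq:Oj}
    |\ip{\Xi}{O_j\Xi}|\le2T\eta_j+3\tau .
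  \end{equation}

  Let $\sigma$ be the density matrix of $U^*\Xi$. Obtain $\sigma'$ from
  $\sigma$ by discarding the qubits outside $A$ and replacing them by
  the corresponding factors of $\Omega$. If $B(j,2\ell)\subset A$, then
  $\tr\sigma'k_j=\tr\sigma k_j$. If $B(j,2\ell)\cap A=\emptyset$, then
  $\tr\sigma'k_j=0$. For the remaining sites, $j\in\partial_\ell A$, we
  use $-TN_j\le k_j\le TN_j$ and $\tr\sigma'N_j\le\tr\sigma N_j$. Since
  $\sum_j\tr\sigma'k_j\ge-n\tau$, it follows that
  \begin{equation}\label{eq:kj}
    \sum_{j\in A}\tr\sigma k_j
    \ge-n\tau-2T\sum_{j\in\partial_\ell A}\tr\sigma N_j .
  \end{equation}
  We have $UN_jU^*\psi=0$, so $\ip{\psi}{N_j'\psi}\le\tau$. By (b) and
  (\ref{eq:red}),
  \[
    \tr\sigma N_j\le\tau+\E\ip{\bar v}{N_j'\bar v}
    \le\tau+2\,\E\|\bar v-v\|^2+2\,\E\ip{v}{N_j'v}\le2\eta_j+3\tau .
  \]
  Inserting this bound, (\ref{eq:Oj}) and (\ref{eq:kj}) into (c), and
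  comparing with (\ref{eq:gain}), gives (\ref{eq:cacc}).
\end{proof}

\begin{lemma}\label{lem:gapped}
  Along a constant-gap annealing path, $H$ has an
  $(\ell,C\ell,Ce^{-\ell^b})$-decomposition for every integer
  $\ell\ge r_0$.
\end{lemma}
\begin{proof}
  We use the functions $w$, $W$ and the unitary $U$ from (Q1) and (Q2)
  in the appendix. Here $\Omega=\psi_0$. Since those estimates hold
  with an exponent larger than $b$, powers of $\ell$ in the errors can
  be absorbed. Write $\alpha_t(O)=e^{itH}Oe^{-itH}$, and set
  \[
    \tilde h_j=\int w(t)\,\alpha_t(h_j)\,dt .
  \]
  Then $\sum_j\tilde h_j=H$. Also $\tilde h_j\psi=0$, because
  $h_j\psi\perp\psi$ and the Fourier transform of $w$ vanishes on the
  rest of the spectrum of $H$.

  By (Q1) and (Q2), $U^*\tilde h_jU$ is within $Ce^{-\ell^b}$ of a
  Hermitian operator $k_j'$ supported in $B(j,2\ell)$. Therefore
  $\|k_j'(1-N_j)\|=\|k_j'\Omega\|\le Ce^{-\ell^b}$, and
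  $k_j=N_jk_j'N_j$ satisfies
  \begin{equation}\label{eq:kapprox}
    \|k_j-U^*\tilde h_jU\|\le Ce^{-\ell^b}.
  \end{equation}
  This proves (a). Property (b) follows from (Q2), since a normalized
  partial trace preserves the inequalities $0\le UN_jU^*\le1$.

  For (c), put $J_{jk}=[h_j,h_k]$. This is a real antisymmetric
  operator, which vanishes unless $j$ and $k$ are within distance
  $2r_0$. Integrating the derivative of $\alpha_t(H_A)$ gives
  \begin{equation}\label{eq:seam}
    H_A-\sum_{j\in A}\tilde h_j=\sum_{j\in A,\;k\notin A}O_{jk},\qquad
    O_{jk}=i\int W(t)\,\alpha_t(J_{jk})\,dt .
  \end{equation}
  As $W$ is odd and $H$ is real, $O_{jk}$ is real symmetric. We have
  $\ip{\psi}{J_{jk}\psi}=0$, and
  $i\int W(t)e^{it\omega}\,dt=-1/\omega$ for $\omega\ge\gamma$. Thus
  $\ip{\psi}{O_{jk}\psi}=0$ and
  \[
    O_{jk}\psi=-\int_0^\infty e^{-tH}J_{jk}\psi\,dt
    =-\psi\int_0^\infty P_tf_{jk}\,dt,\qquad f_{jk}:=\psi^{-1}J_{jk}\psi .
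  \]
  The operator $J_{jk}$ has bounded entries and reverses at most two
  spins. Hence $|f_{jk}|\le C$ by (\ref{eq:ratio}). Since $P_t$ is a
  Markov operator, the function
  \[
    g_{jk}=-\int_0^\ell P_tf_{jk}\,dt
  \]
  is bounded by $C\ell$. The spectral gap gives
  $\|O_{jk}\psi-g_{jk}\psi\|\le Ce^{-\gamma\ell}$.

  For $j\in A\cap\partial_\ell A$, let $O_j$ be the normalized partial
  trace of $\sum_{k\notin A}O_{jk}$ onto $B(j,3\ell)$, and put $O_j=0$
  for the other $j\in\partial_\ell A$. Partial traces preserve real
  symmetry. Now (c) follows from (Q1), (\ref{eq:kapprox}) and
  (\ref{eq:seam}), with $g=\sum_{k\notin A}g_{jk}$ for each non-zero
  $O_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\Lambda=B(i,R)$. We may assume that $\Lambda\ne V$, since
  otherwise the defect is zero. For $0\le r\le R$ set
  \[
    D(r)=\sum_{j\in B(i,r)}\delta_j(\Lambda).
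  \]
  Take $A=B(i,r)$ with $5\ell\le r\le R-5\ell$. The balls $B(j,3\ell)$,
  $j\in\partial_\ell A$, lie in
  $B(i,r+5\ell)\setminus B(i,r-5\ell)$, and each site belongs to at
  most $C\ell^d$ of them. Proposition \ref{prop:cacc}, Lemma
  \ref{lem:gapped} and (\ref{eq:fine}) therefore yield
  \[
    D(r-5\ell)\le D(r)\le M\big(D(r+5\ell)-D(r-5\ell)\big)+\tau',
  \]
  where $M=C\ell^{d+1}K(3\ell)$ and $\tau'=Cn\ell e^{-\ell^b}$.
  Equivalently,
  \begin{equation}\label{eq:fill}
    D(r-5\ell)-\tau'\le\frac{M}{M+1}\big(D(r+5\ell)-\tau'\big).
  \end{equation}
  Apply this for $r=5\ell,15\ell,\ldots$, altogether
  $\lfloor R/(10\ell)\rfloor$ times. Since $D(0)=\delta_i(\Lambda)$ and
  $D(R)\le n$, we obtain (\ref{eq:main}).
\end{proof}

\section{Proofs of Theorems \ref{thm:sim} and \ref{thm:depth}}
\label{sec:p2}
We first show that the exact Glauber dynamics follows the evolving
measures. One \emph{step} of this dynamics chooses a site uniformly and
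resamples its spin.

\begin{lemma}\label{lem:track}
  Let $\beta\in(0,1/20)$, $m=\lceil C_1n^2/\beta\rceil$ and $s_k=k/m$,
  where $C_1$ is a sufficiently large constant. Start from $\pi_0$ and,
  for $k=1,\ldots,m$, perform $\lceil C_1n\rceil$ steps of the Glauber
  dynamics of $\pi_{s_k}$. At all times during stage $k$, the current
  law $\nu$ satisfies
  \[
    \|d\nu/d\pi_{s_k}-1\|_{L^2(\pi_{s_k})}\le6\beta .
  \]
\end{lemma}
\begin{proof}
  Differentiating $H\psi=0$ and $\|\psi\|=1$ with respect to $s$ gives
  \[
    \partial_s\log\psi=-\int_0^\infty P_tf\,dt,\qquad
    f=\psi^{-1}(\partial_sH)\psi .
  \]
  The function $f$ has mean zero under $\pi$. By (\ref{eq:ratio}),
  $|f|\le Cn$ and $\min\pi\ge e^{-Cn}$. Consequently
  $\|P_tf\|_\infty\le Cn\min(1,e^{Cn-\gamma t})$, and
  $|\partial_s\log\pi_s|\le Cn^2$. The ratio of two consecutive
  measures $\pi_{s_k}$ thus lies in $[e^{-\beta},e^\beta]$.

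  By (\ref{eq:dir}) and (\ref{eq:ratio}), one step of the Glauber
  dynamics has spectral gap at least $c/n$. Its transition operator is
  an average of orthogonal projections. Hence each stage reduces the
  $L^2$ norm of a centred density by a factor of at least two.

  Let $u_k$ be the norm in the statement at the end of stage $k$, with
  $u_0=0$. At the beginning of stage $k$ the norm is at most
  $e^{\beta/2}u_{k-1}+e^\beta-1$, and it does not increase during the
  stage. Therefore $u_k\le\frac12(e^{\beta/2}u_{k-1}+2\beta)$. By
  induction $u_k\le3\beta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
  Use the schedule of Lemma \ref{lem:track} with
  $\beta=\varepsilon/20$. It has $S\le Cn^3/\varepsilon$ steps. Put
  $\delta_*=c_1(\varepsilon/S)^2$, where $c_1$ is a small constant.

  For $R=1,2,4,\ldots$, the algorithm computes by (Q3) the reduced
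  states of all $\psi_{s_k}$ in all balls $\Lambda=B(i,R)$. Every
  configuration in $\Lambda$ has probability at least $e^{-C|\Lambda|}$.
  Thus accuracy $e^{-C'|\Lambda|}\delta_*$, for a suitable constant
  $C'$, determines all probabilities $p_i^\Lambda(x)$ and all defects
  (\ref{eq:delta}) up to $\delta_*/4$. The algorithm stops doubling $R$
  as soon as all computed defects are at most $\delta_*/2$. This
  happens at the latest when the true defects are at most $\delta_*/4$,
  and it guarantees that they are at most $\delta_*$. The algorithm
  then runs the chain of Lemma \ref{lem:track}, using the computed
  values of $p_i^{B(i,R)}$ in place of $p_i$.

  Couple this chain with the exact one, so that they agree until an
  update differs. By Lemma \ref{lem:track}, the law of the exact chain
  always has a density of $L^2$ norm at most $2$ w.r.t.\ the current
  measure. The Cauchy--Schwarz inequality and (\ref{eq:rates}) show
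  that the first difference occurs at any given step with probability
  at most $C\sqrt{\delta_*}$. The error in total variation is therefore
  at most
  \[
    3\beta+CS\sqrt{\delta_*}\le\varepsilon .
  \]

  By (Q3), the running time is $\exp((R+L)^{O(1)})$ for the final value
  of $R$. Choose $\ell=\lceil(C_2L)^{1/b}\rceil$ with $C_2$ large. By
  Theorem \ref{thm:main}, all defects are at most $\delta_*/4$ once
  \[
    R\ge CL\,\ell^{d+2}K(3\ell).
  \]
  The right side is $L^{O(1)}$ in case (i) and $\exp(O(L^{a/b}))$ in
  case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
  Put $\ell=r_0+\ell_0$. We construct an $(\ell,C,0)$-decomposition. At
  each site choose a unit vector orthogonal to the factor of $\Omega$.
  For $S\subset V$, let $a_S$ be the product over $S$ of the one-qubit
  operators that map the factor of $\Omega$ to this vector and
  annihilate its orthogonal complement. The vectors $a_S\Omega$ form an
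  orthonormal basis, and $a_S^*\Omega=0$ for $S\ne\emptyset$.

  The operator $U^*h_jU$ is supported in $B(j,\ell)$ and has mean zero
  in $\Omega$. Hence
  \[
    U^*h_jU\Omega=\sum_{\emptyset\ne S\subset B(j,\ell)}\lambda_{j,S}\,a_S\Omega,
    \qquad|\lambda_{j,S}|\le C .
  \]
  Set $\lambda_{j,S}=0$ for all other $S$, and define
  \[
    o_{j,S}=\lambda_{j,S}a_S+\overline{\lambda_{j,S}}a_S^*,\qquad
    k_j=U^*h_jU-\sum_So_{j,S}.
  \]
  Then $k_j$ is Hermitian, is supported in $B(j,\ell)$, and annihilates
  $\Omega$. So $k_j=N_jk_jN_j$. From $H\psi=0$ we get
  $\sum_j\lambda_{j,S}=0$ for each $S$, whence
  $\sum_jk_j=U^*HU\ge0$. This proves (a). Property (b) holds because
  $U$ has range $\ell_0$.

  Given $A$, we have $U^*H_AU-\sum_{j\in A}k_j=\sum_S\sum_{j\in A}o_{j,S}$.
  The inner sum vanishes unless $S\subset B(k,\ell)$ for some
  $k\notin A$. For such $S$, a site $j\in A$ with $o_{j,S}\ne0$ belongs
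  to $\partial_\ell A$. Collect these remaining terms according to $j$,
  conjugate them by $U$, and take entrywise real parts in the
  computational basis. The last operation changes neither supports nor
  expectations in real vectors. We obtain real symmetric operators
  $O_j$ of bounded norm, supported in $B(j,3\ell)$, with
  $\ip{\psi}{O_j\psi}=0$. As their supports have bounded size,
  (\ref{eq:ratio}) gives $|O_j\psi|\le C\psi$. This proves (c).

  We can now repeat the proof of Theorem \ref{thm:main}, using
  (\ref{eq:crude}) instead of (\ref{eq:fine}). Inequality
  (\ref{eq:fill}) holds with $M\le C$ and $\tau'=0$. Since
  $D(R)\le(2R+1)^d$, the assertion follows.
\end{proof}

\appendix
\section{Amplitude ratios and quasi-locality}
\begin{lemma}\label{lem:ratio}
  The ground state of (\ref{eq:H}) satisfies (\ref{eq:ratio}).
\end{lemma}
\begin{proof}
  Write $F=\sum_jF_j$, and let $E$ be the lowest eigenvalue of
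  (\ref{eq:H}). The eigenvalue equation reads
  \[
    \sum_j\Gamma_j\,\psi(x^j)/\psi(x)=F(x)-E .
  \]
  Fix $i$, and choose $x$ maximizing $M=\psi(x^i)/\psi(x)$. Then
  $M\ge1$. For $j\ne i$, maximality gives
  $\psi((x^i)^j)/\psi(x^i)\le\psi(x^j)/\psi(x)$. Subtracting the
  equation at $x^i$ from the equation at $x$, we obtain
  \[
    \Gamma_i(M-M^{-1})\le F(x)-F(x^i)\le2J(2r_0+1)^d .
  \]
  Thus $M\le C$. Exchanging $x$ and $x^i$ gives the lower bound.
\end{proof}

We use three standard consequences of the Lieb--Robinson bound for a
constant-gap annealing path. Fix $b'\in(b,1)$. The \emph{normalized
partial trace onto} a set $B$ is the map that traces out the qubits
outside $B$ and replaces them by the identity, normalized to be unital.

\smallskip
\noindent(Q1) There is an even real function $w$ with $\int w=1$, whose
Fourier transform vanishes outside $(-\gamma,\gamma)$, and which decays
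faster than $\exp(-|t|^{a})$ for every $a<1$. Let $W$ be the odd
function with $W(t)=\int_t^\infty w$ for $t>0$. If $O$ is supported in
$B(j,3r_0)$ and $f\in\{w,W\}$, then $\int f(t)e^{itH}Oe^{-itH}\,dt$ is
within $C\|O\|e^{-\ell^{b'}}$ in norm of its normalized partial trace
onto $B(j,\ell)$. See \cite{BMNS}.

\smallskip
\noindent(Q2) For each $s$ there is a unitary $U$ with
$\psi_s=U\psi_0$ and the following property. If $O$ is supported in
$B(j,r)$, $r\ge1$, then $UOU^*$ and $U^*OU$ are within
$Cr^d\|O\|e^{-\ell^{b'}}$ of their normalized partial traces onto
$B(j,r+\ell)$. This is the spectral flow of \cite{HW,BMNS}.

\smallskip
\noindent(Q3) The reduced state of $\psi_s$ in a ball of radius $R$ can
be computed classically, up to error $\zeta$ in trace norm, in time
$\exp((R+\log(n/\zeta))^{O(1)})$. This is Osborne's algorithm
\cite{Osb} with the estimates of \cite{BMNS}: the generator of the
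spectral flow is restricted to a ball whose radius is polynomial in $R$
and $\log(n/\zeta)$, and the resulting equation is integrated
numerically.

\end{document}
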